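# A Two-Sample Test on Persistence Intensity Functions from a Single Pair of Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing minimax guarantees for two-sample tests on persistence intensity functions require many independent diagrams in each group. We show that one diagram per group suffices when the point clouds are large. We treat top-degree Čech diagrams in every dimension and degree-one Vietoris–Rips diagrams in the plane. The clouds consist of independent local clusters whose laws are unknown and may differ under the null. A kernel statistic, studentized as if the diagram points formed a Poisson process, is shown to be uniformly asymptotically normal for shrinking bandwidths. The resulting test sees only the two diagrams. It attains the minimax separation rate $N^{-s/(2s+1)}$ over Sobolev balls, where $N$ now measures the size of the clouds, and an aggregated version adapts to $s$ up to an iterated logarithm. The proofs rest on two structural results. Holes with bounded death time are spatially small at every radius, including the percolation threshold, and neighboring holes rarely have nearly equal birth and death times.

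## 1 Introduction

Given two large point clouds, such as two material specimens or two tissue sections, do their loops or voids appear and disappear at the same scales and with the same frequency? The persistence intensity function, which is the density of the expected persistence diagram, turns this question into a hypothesis. Han, Kim and Kim (2026) constructed a minimax optimal kernel test of this hypothesis from many independent diagrams.

Often there is only one cloud per group. Its diagram may contain thousands of points, and it is tempting to treat them as the sample. Two obstacles stand in the way. First, the points are dependent in a manner that reflects the unknown law of the cloud, and a diagram does not record which of its features are neighbors in space. Second, the pairing of births with deaths is not a local operation. Near the percolation threshold it involves components of unbounded size.

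We overcome both obstacles in the top homological degree. We prove that the pairing is local with overwhelming probability at all radii, and that the remaining dependence disappears at fine resolution in the birth–death plane. A kernel statistic with shrinking bandwidth therefore behaves as it would for Poisson data, and it can be calibrated from the two diagrams alone.

### 1.1 Related work

**Analysis of persistence intensity functions.** Divol and Chazal (2019) proved that the intensity exists. Wu, Kim and Rinaldo (2024) bounded it, for Vietoris–Rips filtrations, by a polynomial in the number of points. Hiraoka, Shirai and Trinh (2018) established the law of large numbers for large diagrams and a central limit theorem for persistent Betti numbers.

**Testing methods using persistence diagrams.** Han, Kim and Kim (2026) and Bagchi et al. (2026) take the diagram as the unit of replication. Murris, Stolz and Borgwardt (2026) also compare single diagrams, with features as sampling units, and examine the level by simulation. Roycraft, Krebs and Polonik (2023) bootstrap persistent Betti numbers by resampling the cloud.

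The closest limit theory for a single cloud restricts long-range effects. Biscio et al. (2020) keep only features of bounded diameter, and Krebs and Hirsch (2022) work in cylinders. Chenavier and Hirsch (2022) discard holes born near the percolation threshold. That paper and Hirsch, Lundbye and Otto (2024) obtain Poisson limits for extreme features. Poisson models for whole diagrams have been adopted as an assumption (Maroulas, Nasrin and Oballe, 2020).

**Kernel-based two-sample tests.** Our statistic is the one used by Fromont, Laurent and Reynaud-Bouret (2013) for Poisson processes. Gaussian limits for shrinking bandwidths go back to Hall (1984); see also Li and Yuan (2024). The insensitivity of kernel smoothers to short-range dependence is familiar in time series (Hart, 1996).

### 1.2 Our contributions

Our first contribution is a test from a single pair of diagrams that is asymptotically valid uniformly over a nonparametric class of dependent clouds. It attains the minimax rate, even in competition with tests that observe the clouds themselves. We know of no earlier result of this kind.

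Our second contribution is a description of the local structure of a large diagram. Theorem 5.1 localizes the pairing in every dimension, with no truncation of features and no excluded percolation window. Theorem 5.2 gives one-point and two-point bounds, analogous to those of Wegner (1981) and Minami (1996) for random operators. They imply that the diagram is approximately Poisson on small squares.

Theorem 5.1 is a pattern theorem in the spirit of Madras (1999), and its proof uses the exploration idea of Aizenman, Kesten and Newman (1987). From Han, Kim and Kim we take the formulation of the problem, the martingale and Bonferroni scheme, and the idea of realizing hard alternatives by points on circles.

### 1.3 Organization

Section 2 gives the setting and Section 3 the statistic. Section 4 treats validity and power, Section 5 the local structure of the diagram, and Section 6 aggregation. All proofs are in the Supplementary Material.

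## 2 Preliminaries

### 2.1 Persistence diagrams

Let $X\subset\mathbb R^D$ be finite, with $D\ge2$. Homology is taken over a fixed field. We write $\mathrm{PD}(X)$ for the diagram, viewed as a counting measure, in either of two cases.

- **(C)** The Čech filtration in $\mathbb R^D$, in degree $D-1$.
- **(R)** The Vietoris–Rips filtration in $\mathbb R^2$, in degree $1$. A simplex enters at half its diameter.

Define
$$\rho(y)=\operatorname{dist}(y,X)\ \text{ in case (C)},\qquad \rho(y)=\min\{\tfrac12\operatorname{diam}S: S\subset X,\ y\in\operatorname{conv}S\}\ \text{ in case (R)},$$
with $\min\emptyset=\infty$. The *vacant set* $V_r=\{\rho>r\}$ is open and grows when points are removed. Whether $y\in V_r$ depends only on the points of $X$ within distance $2r$ of $y$. The diagram records the bounded components of these sets (Lemma A.1).

Fix $0<a<M/2$ and the window
$$\mathcal W=\{(b,d): b\ge a,\ b+a\le d\le M\}.$$
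The constant $a$ may be arbitrarily small and $M$ arbitrarily large. A point $y$ is *deep* if $\rho(y)>M$. A component of $V_r$ is *shallow* if it contains no deep point.

### 2.2 Assumptions

**Conditions on the kernel and the weight.** The weight $w\ge0$ is smooth, nonzero and supported in $\mathcal W$. The kernel $\varphi$ is a continuous, even, compactly supported probability density on $\mathbb R^2$ with $\hat\varphi\ge0$, for example $(1-|u_1|)_+(1-|u_2|)_+$. Put
$$\varphi_h=h^{-2}\varphi(\cdot/h),\qquad K_h(x,x')=w(x)w(x')\varphi_h(x-x').$$

**Conditions on the point clouds.** A cloud of size $n$ is a union $X=\bigcup_{z\in I}\xi_z$, where $I\subset\mathbb Z^D$ has $n$ sites. The *clusters* $\xi_z\subset z+[-R_0,R_0]^D$ are independent finite point processes, not necessarily identically distributed. We set $\xi_z=\emptyset$ for $z\notin I$. For a constant $\Lambda\ge1$ we assume the following.

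- **(A1)** $\mathbb P(\xi_z=\emptyset)\ge1/\Lambda$.
- **(A2)** For every $j\ge0$, the law of $\xi_z$ restricted to $\{|\xi_z|=j\}$ is at most $\Lambda2^{-j}$ times the law of $j$ independent uniform points of $z+[-R_0,R_0]^D$.

The *persistence intensity function* $p$ is the density of $n^{-1}\mathbb E\,\mathrm{PD}(X)$ on $\mathcal W$. Theorem 5.2 shows that it exists and is bounded uniformly in $n$. Our last assumption excludes degenerate cases.

- **(A3)** $\int w^2p\ge1/\Lambda$.

**Remark 2.1.** Conditions (A1) and (A2) hold for every Poisson process with bounded intensity. This includes a Poisson sample from a bounded density on a cube, dilated to volume $n$. They also hold for Matérn cluster processes, and for randomly thinned lattices perturbed with a bounded, compactly supported density. Several independent clouds placed far apart form one cloud, so pooled replicates are covered.

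We observe $\mathrm{PD}(X)$ and $\mathrm{PD}(Y)$ for independent clouds of known sizes $n$ and $m$, with intensities $p$ and $q$. We assume $1/\Lambda\le n/m\le\Lambda$ and put $N=n+m$. The *model* is the set of all pairs of laws satisfying (A1)–(A3). Positive constants $C,c,\gamma$ may change from line to line. They depend only on the fixed parameters, and never on $n$, $m$, $h$ or the laws.

### 2.3 Minimax testing framework

Let $f=w(p-q)$ and $\|f\|_{H^s}^2=(2\pi)^{-2}\int(1+|\zeta|^2)^s|\hat f(\zeta)|^2d\zeta$. Fix $s,R>0$ and $\alpha,\beta\in(0,1)$ with $\alpha+\beta<1$.

A sequence of tests has *asymptotic level* $\alpha$ if its largest rejection probability over the pairs with $p=q$ has limit superior at most $\alpha$. The *separation rate* $\operatorname{sep}(\Delta)$ is the infimum of those $\epsilon$ for which the Type II error of $\Delta$ is at most $\beta$ whenever $\|f\|_{H^s}\le R$ and $\|f\|_2\ge\epsilon$.

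## 3 Test statistic

Pool the points of the two diagrams. Give weight $\varepsilon_x=1/n$ to the points of $\mathrm{PD}(X)$ and $\varepsilon_x=-1/m$ to those of $\mathrm{PD}(Y)$. Summing over ordered pairs of distinct points, define
$$U_h=\sum_{x\ne x'}\varepsilon_x\varepsilon_{x'}K_h(x,x'),\qquad \hat v_h^2=2\sum_{x\ne x'}\varepsilon_x^2\varepsilon_{x'}^2K_h(x,x')^2,\qquad T_h=U_h/\hat v_h,$$
with $T_h=0$ if $\hat v_h=0$. If the diagrams were Poisson processes, the mean and the null variance of $U_h$ would be
$$\theta_h=\langle f,\varphi_h*f\rangle,\qquad v_h^2=2\iint K_h(x,x')^2\Big(\frac pn+\frac qm\Big)(x)\Big(\frac pn+\frac qm\Big)(x')\,dx\,dx'.$$
For actual diagrams, $U_h$ is biased and its variance has further terms that depend on the unknown laws. We show that both effects vanish as $h\to0$.

## 4 Testing procedure

### 4.1 Hypotheses and test function

We test $\mathrm H_0:p=q$ on $\mathcal W$ with $\Delta_{\alpha,h}=\mathbb I(T_h>z_{1-\alpha})$, where $z_{1-\alpha}$ is the standard normal quantile. The laws of the two diagrams need not agree under $\mathrm H_0$.

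### 4.2 Asymptotic validity

Put $t_N=\exp(\sqrt{\log N})$, and let $\Phi$ be the standard normal distribution function.

**Theorem 4.1.** *There is a sequence $\delta_N=Ct_N^{-c}$ with the following property. For every pair of laws in the model and every $h\in[t_N/N,\,1/t_N]$, we have $v_h\asymp(Nh)^{-1}$, and there is a random variable $Z$ such that*
$$\sup_u|\mathbb P(Z\le u)-\Phi(u)|\le\delta_N,\qquad \mathbb P\Big(\Big|T_h-Z-\frac{\theta_h}{v_h}\Big|>\delta_N\Big(1+\frac{\theta_h}{v_h}\Big)\Big)\le\delta_N .$$
*In particular, under $\mathrm H_0$ we have $\sup_u|\mathbb P(T_h\le u)-\Phi(u)|\le3\delta_N$, so $\Delta_{\alpha,h}$ has asymptotic level $\alpha$.*

When $\theta_h/v_h$ stays bounded, the power is therefore $\Phi(\theta_h/v_h-z_{1-\alpha})+o(1)$. It depends on the clouds only through $p$ and $q$.

### 4.3 Power analysis

**Theorem 4.2 (Upper bound).** *Let $h=N^{-1/(2s+1)}$. For all large $N$,*
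$$\operatorname{sep}(\Delta_{\alpha,h})\le CN^{-s/(2s+1)}.$$

**Theorem 4.3 (Lower bound).** *Let $R_0\ge2M$ and let $\Lambda$ be sufficiently large. Every sequence of tests of asymptotic level $\alpha$, even one that observes $X$ and $Y$, satisfies $\operatorname{sep}(\Delta)\ge cN^{-s/(2s+1)}$ for all large $N$.*

This is the rate that Han, Kim and Kim obtain, in the isotropic case, from $N$ independent diagrams. Here it is obtained from two.

## 5 Local structure of a large persistence diagram

**Theorem 5.1 (Localization).** *Let the clusters $\xi_z\subset z+[-R_0,R_0]^D$ be independent, and let (A1) hold at all but at most $m_0$ sites. For every $y\in\mathbb R^D$, $r\in(0,M]$ and $u\ge0$,*
$$\mathbb P\big(\text{the component of $y$ in $V_r$ is shallow and has diameter at least }u\big)\le C\exp\Big(-\frac{cu}{\log(u+2)}\Big).$$
*The constants depend only on $D,M,R_0,\Lambda$ and $m_0$.*

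The bound is uniform in $r$, so it holds at the percolation threshold. Large vacant components may exist, but they contain deep points and so die after time $M$.

From now on, distances between sites are measured in the maximum norm.

**Theorem 5.2 (One-point and two-point bounds).** *Assume (A1) and (A2), let $n$ be large, and put $\ell=(\log n)^2$. Then $p$ exists and $p\le C$. Moreover, there are point processes $\eta_z$ on $\mathcal W$, $z\in\mathbb Z^D$, of which at most $Cn$ are not identically zero, with the following properties.*

*(a) Each $\eta_z$ has at most $\ell^C$ points and is a function of the clusters within distance $2\ell$ of $z$. The sum $\sum_z\eta_z$ equals $\mathrm{PD}(X)|_{\mathcal W}$ with probability at least $1-n^{-10}$. Their mean measures differ by at most $n^{-10}$ in total variation.*

*(b) $\mathbb E\eta_z$ is at most $C$ times Lebesgue measure plus a measure of mass $n^{-10}$.*

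*Let $\mu_{zz'}$ be the mean measure of the pairs $(x,x')$ of distinct points with $x\in\eta_z$ and $x'\in\eta_{z'}$. There is $\gamma\in(0,1/2]$ such that, for all $z,z'$ and all $h\in[1/n,1]$:*

*(c) $\mu_{zz'}\{|x-x'|\le h\}\le\ell^Ch^{1+\gamma}$.*

*(d) $\mu_{zz'}=\mu'+\mu''$, where $\mu'(B\times B')\le\ell^Ch^{5/2}$ for all squares $B,B'$ of side $h$, and $\mu''$ has total mass at most $\ell^Ch^\gamma$.*

The exponent in (c) must exceed one for our purposes. A bound of order $h$ would allow a bias in $U_h$ as large as its standard deviation.

**Corollary 5.3 (Local Poisson law).** *Assume (A1) and (A2), and let $n^{-1}\le h\le n^{-1/3}$. Partition $\mathcal W$ into cells $B$ by a square grid of mesh $h$. The total variation distance between $\mathrm{PD}(X)|_B$ and the Poisson process on $B$ with intensity $np$, averaged over the cells, is $O(n^{-c})$.*

## 6 Bandwidth-aggregated two-sample test

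Let $\mathcal H$ be the set of powers of two in $[t_N/N,1/t_N]$, and define
$$\Delta^{\rm Bonf}_\alpha=\mathbb I\Big(\max_{h\in\mathcal H}T_h>z_{1-\alpha/|\mathcal H|}\Big).$$

**Proposition 6.1.** *The test $\Delta_\alpha^{\rm Bonf}$ has asymptotic level $\alpha$. For every $s,R>0$ and all large $N$,*
$$\operatorname{sep}(\Delta_\alpha^{\rm Bonf})\le C\Big(\frac{\sqrt{\log\log N}}N\Big)^{s/(2s+1)}.$$

## 7 Conclusion

For planar loops and for voids in any dimension, the points of one large diagram can serve as the sample in a valid and minimax optimal test.

The results have limits. They are asymptotic, and we report no simulations. The weight vanishes near the boundary of the birth–death domain, and the Sobolev balls are isotropic. A sample with a fixed number of points must first be Poissonized. Intermediate degrees, such as loops in $\mathbb R^3$, remain open, because their features are not components of a vacant set. The replicated theory of Han, Kim and Kim does cover those degrees, so neither result contains the other.

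# Supplementary Material

## A Background materials

### A.1 Generators and holes

A *generator* is an affinely independent set $\sigma$ of at least two points whose circumcenter satisfies $c(\sigma)=\sum_{u\in\sigma}\lambda_uu$ with all $\lambda_u>0$ and $\sum\lambda_u=1$. Let $r(\sigma)$ be its circumradius. Differentiating $|u-c(\sigma)|^2=r(\sigma)^2$ and averaging with the weights $\lambda_u$ gives
$$\nabla_ur(\sigma)=\lambda_u\frac{u-c(\sigma)}{r(\sigma)},\qquad\text{so}\qquad|\nabla_ur(\sigma)|=\lambda_u. \tag{1}$$
By (A2) and (1), distinct generators in $X$ almost surely have distinct radii.

Let $\sigma,\tau$ be generators with radii at most $M$ and a common vertex. All vertices of $\tau$ lie within $3M$ of $c(\sigma)$, and $\sum_{u\in\tau}\lambda_u|u-c(\sigma)|^2=r(\tau)^2+|c(\tau)-c(\sigma)|^2$. Hence the weights of $\tau$ satisfy
$$\sum_{u\in\tau\setminus\sigma}\lambda_u\ge\frac{r(\tau)^2-r(\sigma)^2+|c(\tau)-c(\sigma)|^2}{9M^2}. \tag{2}$$

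**Lemma A.1.** *The following hold almost surely.*

*(i) No value occurs twice among the coordinates of the points of $\mathrm{PD}(X)$. Each point is $(r(\sigma),r(\tau))$ for generators $\sigma,\tau\subset X$, with $(|\sigma|,|\tau|)=(D,D+1)$ in case (C) and $(2,2)$ in case (R).*

*(ii) For $d\le M$, the set $V_r$ has a component on which $\sup\rho=d$ exactly when there is a diagram point $(b,d)$ with $b\le r<d$. This component is unique. For $r=b$ we call it the hole $H$ of the point.*

*(iii) The closure of $H$ comes within $2M$ of $c(\sigma)$, and $H$ contains a point within $2M$ of $c(\tau)$. In case (C), $c(\tau)\in H$ and $\rho(c(\tau))=d$.*

*Proof.* (i) In case (C) we use the Morse theory of Čech filtrations (Bauer and Edelsbrunner, 2017). For generic $X$, homology changes only at the radii of generators with empty smallest enclosing ball. Such a generator with $j+1$ vertices either creates one class of degree $j$ or kills one of degree $j-1$.

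In case (R), edges enter one at a time. The link of a new edge $uu'$ consists of points in the lune $\{y:|y-u|,|y-u'|<|u-u'|\}$. Each half of the lune lies in a Reuleaux triangle of width $|u-u'|$, so the link has at most two components. The relative homology of this step in degree $j$ is the reduced homology of the link in degree $j-2$. Thus the edge can create a class of degree one only if its link is empty. It can kill one only if its link has two components. In each case at most one class is affected.

(ii) The filtration $\{\rho\le r\}$ has the same persistent homology in degree $D-1$ as the simplicial filtration. In case (C) this is the nerve theorem. In case (R) it follows from Chambers et al. (2010), who show that the natural projection of a planar Rips complex onto the union of its convex hulls induces isomorphisms on $\pi_0$ and $\pi_1$. This projection commutes with inclusions.

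By Alexander duality, for $r\le r'\le M$ the number of diagram points with $b\le r$ and $r'<d\le M$ equals the number of components of $V_r$ with $r'<\sup\rho\le M$. Together with (i), this gives (ii).

(iii) In case (C), a maximizer of $\rho$ in $H$ lies in the convex hull of its nearest points in $X$. It is therefore the center of a generator of radius $d$, which must be $\tau$. Suppose that no point of $\partial H$ lay in the convex hull of its nearest points. By the isotopy lemma for distance functions, for $r$ slightly below $b$ the component of $V_r$ containing $H$ would still have supremum $d$. This contradicts (ii), so $c(\sigma)\in\partial H$.

In case (R), $\rho$ takes finitely many values. Hence $H$ meets $\{\rho=d\}$. Also $\partial H$ meets $\{\rho=b\}$, since otherwise $H$ would be a component of $V_r$ for some $r<b$. These two level sets are covered by simplices whose longest edges are $\tau$ and $\sigma$, respectively. ∎

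### A.2 Volume bounds

We use three standard facts about subsets of $\mathbb R^k$.

**(V1)** Let $g$ be semialgebraic and $C^1$ on an open semialgebraic set $O$, with $|\nabla g|\ge c$. For an interval $J$ and a cube $Q$ of side $\epsilon$, the set $\{y\in O\cap Q:g(y)\in J\}$ has volume at most $C\epsilon^{k-1}|J|$. Here $C$ depends only on $c$, $k$ and the complexity of $g$ and $O$.

To see this, split $O$ according to the largest partial derivative. Each line in that direction meets the corresponding piece in boundedly many intervals, and on each the slope of $g$ is at least $c/\sqrt k$ in absolute value.

**(V2)** Let $g$ be continuous and semialgebraic on a compact semialgebraic set, with nonempty zero set $\mathcal Z$. Then $\operatorname{dist}(y,\mathcal Z)\le C|g(y)|^\gamma$, by Łojasiewicz's inequality (Bochnak, Coste and Roy, 1998). If $\dim\mathcal Z\le k-2$ and $\epsilon\le1$, the $\epsilon$-neighborhood of $\mathcal Z$ is covered by $C\epsilon^{2-k}$ cubes of side $\epsilon$ (Yomdin and Comte, 2004).

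**(V3)** For a nonzero polynomial $P$, the part of a fixed bounded set on which $|P|\le\epsilon$ has volume at most $C\epsilon^\gamma$ (Carbery and Wright, 2001).

### A.3 Sums over tuples

Consider a tuple $\mathbf y$ of $j$ distinct points of $X$, where $j$ is fixed. Call a cluster *nearby* if its site is within $2R_0+10(M+1)$ of the site of one of these points. Let $\nu$ be the total number of points in the nearby clusters.

**Lemma A.2.** *Suppose that, for all values of the nearby clusters, an event $E(\mathbf y)$ has conditional probability at most $(1+\nu)^C\pi(\mathbf y)$. Then $\mathbb E\sum_{\mathbf y}\mathbb I(E(\mathbf y))\le C\int\pi(\mathbf y)\,d\mathbf y$.*

*Proof.* Fix the sites of the $j$ points. There are boundedly many nearby clusters. By (A2), their joint law is dominated by a mixture of laws of independent uniform points, in which each vector of cardinalities has weight $C2^{-\nu}$. There are at most $\nu^j$ ways to select the tuple, and $2^{-\nu}(1+\nu)^{C+j}$ is summable over these vectors. Finally, each point of $\mathbb R^D$ lies in boundedly many of the cubes $z+[-R_0,R_0]^D$. ∎

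## B Proofs for Section 5

### B.1 Proof of Theorem 5.1

Fix an integer $k_0>R_0+2M$, and consider the closed tiles $Q_j=k_0j+[0,k_0]^D$, $j\in\mathbb Z^D$. Let $\omega_j$ be the family of clusters with sites in $k_0j+[0,k_0)^D$. After a translation, $y\in Q_0$.

The *zone* of $j$ is $(\omega_i)_{|i-j|\le1}$. It determines $V_r\cap Q_j$ and $V_M\cap Q_j$, and if it is empty then all of $Q_j$ is deep. A zone without exceptional sites is empty with probability $q_j\ge q_*:=\Lambda^{-(3k_0)^D}$. Put $Q_j^+=\bigcup_{|i-j|\le2}Q_i$. Outside the interior of $Q_j^+$, the set $V_r$ does not depend on the zone of $j$.

Let $\mathcal C_L$ be the component of $y$ in $V_r\cap\bigcup_{|j|\le L}Q_j$, taken to be empty if $y\notin V_r$. Let $A_L$ be the event that $\mathcal C_L$ meets a tile with $|j|=L$ and contains no deep point. These events decrease in $L$, and $A_L$ is measurable with respect to $\mathcal F_L=\sigma(\omega_i:|i|\le L+1)$. The event in the theorem implies $A_{L_*}$ for some $L_*\ge cu-C$. We may assume that $L_*$ is large.

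**Claim.** *Let $1\le L<L'\le L_*$ with $L'-L=\lceil C_1\log L_*\rceil$, where $C_1$ is a large constant. If the $\omega_i$ with $L+2\le|i|\le L'+1$ contain no exceptional site, then $\mathbb P(A_{L'}\mid\mathcal F_L)\le1/2$.*

Applying the claim to consecutive steps proves the theorem, since each exceptional site spoils at most one step.

To prove the claim, work conditionally on $\mathcal F_L$. Let $\mathcal C=\mathcal C_{L'}$, and let $E$ be the event that $\mathcal C$ has no deep point. Call an index $j$ with $|j|\le L'$ *hit* if $\mathcal C$ meets $Q_j$, and *touched* if $\mathcal C$ meets $Q_j^+$. Put
$$a_i=\mathbb E\big[\mathbb I(E)\,\#\{j\text{ hit}:|j|\ge L+i\}\big].$$
Fix $i\ge3$. For $L+i\le|j|\le L'$, let $g_j=q_j-\mathbb I(\text{the zone of $j$ is empty})$.

*Step 1: a lower bound.* Whether $j$ is touched does not depend on its zone, because a path from $y$ can be stopped when it first reaches $Q_j^+$. Let $E^j$ be the event that $E$ holds after the zone of $j$ is emptied. Emptying enlarges $V_r$ and $V_M$, so $E^j\subset E$. Also, $E^j$ fails whenever $j$ is hit. Therefore
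$$\mathbb E[\mathbb I(E)\mathbb I(j\text{ touched})g_j]=q_j\,\mathbb P(j\text{ touched},\,E\setminus E^j)\ge q_*\,\mathbb P(j\text{ hit},\,E). \tag{3}$$

*Step 2: an upper bound.* Let $J$ be one residue class modulo $3$ of the indices with $L+i\le|j|\le L'$. Their zones are disjoint. Condition on all other clusters, and reveal these zones one at a time as follows.

Consider the points reachable from $y$ by vacant paths that stay in $\bigcup_{|j|\le L'}Q_j$ and avoid the interior of $Q_j^+$ for every unrevealed $j\in J$. This set is determined by what is already known. If it meets $Q_j^+$ for some unrevealed $j\in J$, reveal the first such zone. Otherwise stop.

This procedure reveals exactly the touched indices in $J$. Let $k$ be their number and $S$ the sum of their $g_j$. Each newly revealed $g_j$ is centered and lies in an interval of length one. Hoeffding's lemma therefore gives $\mathbb E\exp(tS-t^2k)\le1$ for $t>0$. Since $\mathbb I(E)x\le e^x$ for all real $x$,
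$$\mathbb E[\mathbb I(E)S]\le t^{-1}+t\,\mathbb E[\mathbb I(E)k]. \tag{4}$$

*Step 3: a recursion.* Every touched index is within distance two of a hit index. Summing (3) and (4) over the $3^D$ residue classes gives
$$q_*a_i\le3^Dt^{-1}+5^Dt\,a_{i-2}.$$
With $t=q_*/(2\cdot5^D)$, this reads $a_i\le C+a_{i-2}/2$. Since $a_1\le(2L_*+1)^D$, we get $a_i\le C$ for some $i\le C\log L_*$.

On $A_{L'}$, the event $E$ holds and there is a hit index of each norm between $L+i$ and $L'$. Hence $\mathbb P(A_{L'}\mid\mathcal F_L)\le C/(L'-L-i)\le1/2$ when $C_1$ is large. ∎

### B.2 Proof of Theorem 5.2

Write $e(u)=\exp(-cu/\log(u+2))$. Let $\sigma,\tau$ be generators with radii at most $M$. We first bound the probability of the following event, conditionally on the clusters nearby $\sigma\cup\tau$: the set $V_{r(\sigma)}$ has a shallow component of diameter at least $u$ that contains $c(\tau)$ in case (C), or comes within $2M$ of $c(\tau)$ in case (R). The bound is
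$$C(1+\nu)^4e(u). \tag{5}$$

In case (C), this is Theorem 5.1 with the conditioned sites treated as exceptional. In case (R), the lines through pairs of nearby points cut the disc of radius $2M+1$ about $c(\tau)$ into at most $C(1+\nu)^4$ faces. The component contains one of these faces, so we apply Theorem 5.1 to one point of each.

By Lemma A.1, if $\sigma$ and $\tau$ generate a diagram point, its hole is such a component, with diameter at least $|c(\sigma)-c(\tau)|-4M$.

**Step 1: construction and proof of (a).** Let $\eta_z^*$ consist of the diagram points in $\mathcal W$ whose death generator has its center in $z+[0,1)^D$. This can be nonzero for at most $Cn$ sites.

We localize births in the manner of Biscio et al. (2020). Take each generator $\tau\subset X$ with the cardinality given in Lemma A.1, center in this cube, and radius at most $M$. Let $b^\ell(\tau)$ be the infimum of those $r$ for which $V_r$ has a component of diameter at most $\ell$ that comes within $2M$ of $c(\tau)$ and has $\sup\rho=r(\tau)$. Let $\eta_z$ consist of the points $(b^\ell(\tau),r(\tau))$ that lie in $\mathcal W$. If more than $\ell$ points of $X$ lie within $M+\sqrt D$ of $z$, set $\eta_z=0$ instead.

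The size bound and the locality in (a) hold by construction. Call a configuration *good* if this last rule is never used and all holes with $d\le M$ have diameter at most $\ell$. By Lemma A.1, $\eta_z=\eta_z^*$ for all $z$ in a good configuration.

By (A2), (5) and Lemma A.2, the probability that the configuration is not good is at most
$$Cne^{-c\ell}+Cn\sum_{u\ge1}u^De(\max(\ell,u)).$$
This decays faster than every power of $n$. All total masses have second moments polynomial in $n$, so (a) follows. For the same reason, configurations that are not good contribute mass at most $n^{-10}$ to the measures in (b)–(d).

**Step 2: proof of (b) and of $p\le C$.** Let $J_1,J_2$ be intervals. By (5) and Lemma A.2, $\mathbb E\eta_z^*(J_1\times J_2)$ is bounded by a finite sum of integrals, one for each way in which $\sigma$ and $\tau$ can overlap. Each integral is over the generators with
$$c(\tau)\in z+[0,1)^D,\qquad(r(\sigma),r(\tau))\in(J_1\times J_2)\cap\mathcal W,$$
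and its integrand is a rapidly decreasing function of $|c(\sigma)-z|$.

Fix $\sigma$. The gradient of $r(\tau)$ in the vertices of $\tau\setminus\sigma$ is bounded below. This follows from (1) if $\sigma\cap\tau=\emptyset$, and otherwise from (1) and (2), since $r(\tau)^2-r(\sigma)^2\ge a^2$. By (V1), integrating over these vertices gives at most $C|J_2|$. By (1) and (V1), integrating over $\sigma$ then gives at most $C|J_1|$. Thus $\mathbb E\eta_z^*$ has density at most $C$.

**Step 3: reduction of (c) and (d) to volumes.** Two distinct diagram points have four distinct generators $\sigma_1,\tau_1,\sigma_2,\tau_2$. In a good configuration, each $c(\sigma_i)$ is within $2\ell$ of $c(\tau_i)$. So there are at most $\ell^C$ choices for the overlap pattern and the unit cubes containing the centers.

For each choice, join generators that share a vertex into groups, and translate each group into one fixed ball. This preserves radii and volume. By Lemma A.2, it remains to bound volumes in a fixed bounded subset of the space $\mathbb R^k$ of vertex coordinates.

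**Step 4: proof of (c).** We may assume that $h$ is small. Put $f_1=r(\sigma_1)-r(\sigma_2)$ and $f_2=r(\tau_1)-r(\tau_2)$.

In case (C), two distinct diagram points in $\mathcal W$ satisfy $|c(\tau_1)-c(\tau_2)|\ge a$. Indeed, suppose $d_1<d_2$. Since $\rho$ is $1$-Lipschitz, the first hole contains the open ball of radius $d_1-b_1\ge a$ about $c(\tau_1)$. It cannot contain $c(\tau_2)$, where $\rho=d_2$.

Let $\mathcal A$ be the set of configurations in the fixed ball in which all four sets are generators with radii in $[a,M]$. In case (C) with $\tau_1\cap\tau_2\ne\emptyset$, we also require $|c(\tau_1)-c(\tau_2)|\ge a$. We must show that
$$\operatorname{vol}\big(\mathcal A\cap\{|f_1|\le h,\ |f_2|\le h\}\big)\le Ch^{1+\gamma}. \tag{6}$$

On this set, the gradient of $f_2$ in the vertices of $\tau_1\setminus\tau_2$ is bounded below. For edges and for disjoint generators this follows from (1). In the remaining case it follows from (1) and (2).

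The functions $r$ and $c$ extend continuously to $\overline{\mathcal A}$, as the radius and center of the smallest enclosing ball. Let $\mathcal Z=\overline{\mathcal A}\cap\{f_1=f_2=0\}$. If $\mathcal Z$ is empty, the set in (6) is empty for small $h$. Otherwise we claim that $\dim\mathcal Z\le k-2$. Given this, (V2) covers the set in (6) by $C\epsilon^{2-k}$ cubes of side $\epsilon=Ch^\gamma$. By (V1), each cube contributes at most $C\epsilon^{k-1}h$, and (6) follows.

*Dimension in case (R).* The set $\mathcal Z$ lies in the common zero set of two differences of squared edge lengths. Both are quadratic forms of rank four, hence irreducible. They are not proportional, because the four edges are distinct. So their common zero set has codimension at least two.

*Dimension in case (C).* On $\mathcal Z$, the sets $\tau_1,\tau_2$ lie on spheres $S_1,S_2$ with centers $c_1,c_2$ and a common radius $d$. Let $\mathcal M$ be the set of all tuples $(c_1,c_2,d,\text{vertices})$ with $d>0$ and $\tau_i\subset S_i$. If $\tau_1\cap\tau_2\neq\emptyset$, we also require $0<|c_1-c_2|<2d$. This is an analytic manifold of dimension
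$$(2D+1)+k-2(D+1)=k-1.$$
The same count shows that the omitted case of tangent spheres contributes dimension at most $k-2$. Configurations in which two vertices coincide also have codimension at least two, and may be ignored.

Squared circumradii are rational functions. Let $P$ be the polynomial obtained from $r(\sigma_1)^2-r(\sigma_2)^2$ by clearing the Gram determinants in the denominators. Then $P=0$ on $\mathcal Z$. It suffices to show that $P$ does not vanish identically on any open subset of $\mathcal M$.

Since $|\sigma_1\cup\sigma_2|>D\ge|\tau_1\cap\tau_2|$, some vertex $u$ of $\sigma_1\cup\sigma_2$ is not in $\tau_1\cap\tau_2$. By symmetry, assume $u\in\sigma_1$ and $u\notin\tau_2$. Then $u$ may be placed anywhere on $S_1$.

Suppose $D\ge3$. Then $\mathcal M$ is connected, so one point with $P\ne0$ suffices. Take $0<|c_1-c_2|<2d$. Place all vertices other than $u$ on $S_1\cap S_2$, with any $D$ of them affinely independent. Choose $u\in S_1$ outside the hyperplane of $S_1\cap S_2$, but inside the hyperplane spanned by $c_1$ and $\sigma_1\setminus\{u\}$. If $u\in\sigma_2$, also keep $u$ outside the hyperplane spanned by $c_1$ and $\sigma_2\setminus\{u\}$, which is a different one. Both $\sigma_i$ are now affinely independent subsets of $S_1$, and only the affine hull of $\sigma_1$ contains $c_1$. So $\sigma_1$ has circumradius $d$, while $\sigma_2$ has a smaller one.

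Suppose $D=2$, and write $\sigma_1=\{u,u_1\}$. The vertex $u$ moves on $S_1$ or freely in the plane, with the other vertices fixed. If $\sigma_2=\{u,u_2\}$, then $|u-u_1|=|u-u_2|$ holds only on a line. If $u\notin\sigma_2$, then $|u-u_1|$ is not locally constant unless $u_1=c_1$, and this condition defines a nowhere dense subset of $\mathcal M$. The claim follows, and with it (c).

**Step 5: proof of (d).** The second diagram point is determined by $\tau_2$, so we need only count triples $(\sigma_1,\tau_1,\tau_2)$. The rational map
$$F=(r(\sigma_1)^2,r(\tau_1)^2,r(\tau_2)^2)$$
has rank three generically. To see this, pick $u\in\tau_2\setminus\tau_1$.

- If $u\notin\sigma_1$, differentiate in $u$, in a vertex of $\tau_1\setminus\sigma_1$, and in a vertex of $\sigma_1$. This gives a triangular minor with generically nonzero diagonal.
- If $u\in\sigma_1$, the gradients in $u$ of the first and third components are nonzero multiples of $u-c(\sigma_1)$ and $u-c(\tau_2)$. These are independent, because generically $c(\tau_2)\notin\operatorname{aff}\sigma_1$. The second component is nonconstant and does not depend on $u$.

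Fix a $3\times3$ minor of the Jacobian that is not identically zero. By (V3), applied to its numerator, its absolute value is at most $h^{1/2}$ on a set of volume at most $Ch^\gamma$. Let $\mu''$ be the contribution of this set and of the configurations that are not good.

On the remaining set, fix all coordinates except the three that define the minor. The resulting map has boundedly many nondegenerate preimages of each value. By the area formula, the preimage of a box with sides $O(h)$ has volume at most $Ch^3/h^{1/2}$. This proves (d). ∎

### B.3 Proof of Corollary 5.3

We use Theorem 2 of Arratia, Goldstein and Gordon (1989). Suppose each member of a family of indicators is independent of all members outside its neighborhood. Then the family is within total variation distance $C(b_1+b_2)$ of independent Poisson variables with the same means. Here $b_1$ sums the products of means over neighboring pairs, and $b_2$ sums the means of products over distinct neighboring pairs.

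Replace the diagram by $\sum\eta_z$, using Theorem 5.2(a). Apply the bound to the indicators that $\eta_z$ charges a piece of a fine partition of $B$, with neighborhoods $|z-z'|\le4\ell$. Then let the mesh of the partition tend to zero. By (b), $b_1\le n\ell^Ch^4$. By (c), the sum of $b_2$ over the cells is at most $n\ell^Ch^{1+\gamma}$, so its average is at most $n\ell^Ch^{3+\gamma}$. Both bounds are $O(n^{-c})$. ∎

## C Proofs for Sections 4 and 6

### C.1 Proof of Theorem 4.1

Write $K=K_h$ and $K(\mu,\mu')=\iint K\,d\mu\,d\mu'$. A tilde denotes centering by the mean.

By Theorem 5.2(a), we may replace each diagram by its sum $\sum\eta_z$. Regard the sites of the two clouds as one index set, with the two clouds at infinite distance. Let $s_z=N/n$ on the first cloud and $s_z=-N/m$ on the second.

Put $\ell=(\log N)^2$ and $L=\lceil t_N^\kappa\rceil$. The letter $A$ denotes a bound of the form $CL^C$, with exponent independent of $\kappa$. Call a quantity *small* if it is $O(t_N^{-c})$. We fix $\kappa>0$ so small that $Ah^\gamma$ and $A/(Nh)$ are small. The ratio $\ell^C/L$ is also small.

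Partition the sites into cubes of side $L$, and remove from each cube a boundary layer of width $4\ell$. What remains of a cube is a *block*, and the removed sites form the *corridor*. By averaging over shifts of the grid, we may assume that the corridor has at most $CN\ell/L$ sites with $\eta_z\not\equiv0$. The block sums $G_i=\sum_{z\in\text{block }i}\eta_z$ are independent, and at most $CN$ of them are not identically zero. Let $s_i$ be the value of $s_z$ on block $i$.

Call $(z,z')$ *close* if the two sites lie in one block or $|z-z'|\le8\ell$. At most $NA$ close pairs contribute.

We repeatedly use the bounds
$$0\le K\le Ch^{-2},\qquad\sup_x\int K(x,\cdot)^j\,d\mathbb E\eta_z\le Ch^{2-2j}\quad(j\ge1). \tag{7}$$
The second follows from Theorem 5.2(b).

**Step 1: the order of $v_h$.** The upper bound $v_h\le C/(Nh)$ follows from $p,q\le C$. For the lower bound, partition $\mathcal W$ into $O(h^{-2})$ cells of diameter $ch$, so that $\varphi_h(x-x')\ge ch^{-2}$ within each cell. By the Cauchy–Schwarz inequality and (A3),
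$$v_h^2\ge\frac c{N^2h^4}\sum_B\Big(\int_Bw^2p\Big)^2\ge\frac c{N^2h^2}.$$
Thus $N^2v_h\asymp N/h$.

**Step 2: decomposition of $N^2U_h$.** By Theorem 5.2(c), the close pairs contribute an expected absolute value of at most
$$NAh^{-2}h^{1+\gamma}=(N/h)Ah^\gamma.$$

For the other pairs, write $\eta_z=\mathbb E\eta_z+\tilde\eta_z$ and expand. Extend the resulting constant and linear terms to all pairs. By (7), this changes them by at most $NA=(N/h)Ah$. The measure $\mu=\sum s_z\mathbb E\eta_z$ has density $N(p-q)$, up to an error of mass $O(N^{-10})$. So the constant term is $N^2\theta_h+O(1)$.

The linear term is $2\sum_zs_zK(\tilde\eta_z,\mu)$. Since $0\le\hat\varphi\le1$, we have $\|\varphi_h*f\|_2^2\le\theta_h$. By Theorem 5.2(a) and (b), the variance of the linear term is at most
$$\ell^CN^3\theta_h+1\le\ell^Ch\,(N^2\theta_h+N/h)^2+1.$$

The quadratic terms are $s_zs_{z'}K(\tilde\eta_z,\tilde\eta_{z'})$, with $|z-z'|>8\ell$. Each has second moment at most $\ell^Ch^{-2}$, by (7). Two of them are uncorrelated unless their sites can be matched in pairs at distance at most $4\ell$. The terms that involve a corridor site therefore have total variance at most $(N/h)^2\ell^C/L$. The remaining terms sum to
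$$W=\sum_{i\ne j}H_{ij},\qquad H_{ij}=s_is_jK(\tilde G_i,\tilde G_j).$$

By the Markov and Chebyshev inequalities, outside an event of small probability,
$$\big|N^2U_h-N^2\theta_h-W\big|\le Ct_N^{-c}N^2(\theta_h+v_h). \tag{8}$$

**Step 3: the variance of $W$.** By (7), $H_{ij}=s_is_jK(G_i,G_j)+O(A)$. For integers $k\ge1$,
$$\mathbb E\big[|H_{ij}|^k\mid G_j\big]\le Ah^{2-2k}, \tag{9}$$
and the same bound holds with $K(G_i,G_j)$ in place of $H_{ij}$. Hence $\mathbb EH_{ij}^2=s_i^2s_j^2\,\mathbb EK(G_i,G_j)^2+O(A)$.

Expand $K(G_i,G_j)^2=\sum K(x,y)K(x',y')$ over $x,x'\in G_i$ and $y,y'\in G_j$. There are three kinds of terms.

- The terms with $x=x'$ and $y=y'$ have expectation $\iint K^2\,d\mathbb EG_i\,d\mathbb EG_j$.
- Suppose exactly one of these equalities holds. The two distinct points are then within $Ch$ of each other. By Theorem 5.2(b) and (c), the expectation is at most $Ah^{-4}h^{1+\gamma}h^2$.
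- Suppose neither holds. Split the pair measure of $G_j$ as in Theorem 5.2(d). The part $\mu'$ contributes at most $Ah^{-4}h^{5/2}$. For the part $\mu''$, use that the pair measure of $G_i$ gives mass at most $Ah^2$ to $\{|x-y|\le Ch\}$, for each $y$. This part contributes at most $Ah^{-4}h^{2+\gamma}$.

Summing over pairs of blocks gives
$$\operatorname{Var}W=2\sum_{i\ne j}s_i^2s_j^2\iint K^2\,d\mathbb EG_i\,d\mathbb EG_j+O\big((N/h)^2Ah^\gamma\big). \tag{10}$$

If the sum in (10) is taken over all pairs of sites, it becomes $N^4v_h^2+O(1)$. At most $C(N^2\ell/L+NA)$ pairs of sites are missing, and each contributes $O(h^{-2})$. So $\operatorname{Var}W/(N^4v_h^2)-1$ is small.

**Step 4: normal approximation.** Put $Z=W/\sqrt{\operatorname{Var}W}$. The variables $\Delta_j=2\sum_{i<j}H_{ij}$ are martingale differences with sum $W$. Let $\mathcal V$ be the sum of their conditional variances. The inequality of Heyde and Brown (1970) states that
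$$\sup_u|\mathbb P(Z\le u)-\Phi(u)|\le C\Big(\frac{\operatorname{Var}\mathcal V+\sum_j\mathbb E\Delta_j^4}{(\operatorname{Var}W)^2}\Big)^{1/5}.$$

Given $G_j$, the summands of $\Delta_j$ are independent and centered. So (9) gives
$$\sum_j\mathbb E\Delta_j^4\le A(N^2h^{-6}+N^3h^{-4}).$$

Next, $\mathcal V=4\sum_j\sum_{i,i'<j}\Gamma_j(i,i')$, where $\Gamma_j(i,i')=\mathbb E[H_{ij}H_{i'j}\mid G_i,G_{i'}]$. By (9), $|\Gamma_j(i,i')|\le Ah^{-2}$. The terms with $i=i'$ are independent across $i$, and contribute variance at most $AN^3h^{-4}$.

For $i\ne i'$, conditioning on $G_j$ and using (9) gives $\mathbb E|\Gamma_j(i,i')|\le A$. Hence $\mathbb E\Gamma_j(i,i')^2\le Ah^{-2}$. These terms are orthogonal for different pairs $\{i,i'\}$, so they contribute variance at most $AN^4h^{-2}$.

Since $(\operatorname{Var}W)^2\asymp N^4h^{-4}$, the ratio in the Heyde–Brown bound is at most $A\big((Nh)^{-2}+N^{-1}+h^2\big)$. This is small.

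**Step 5: the studentizer.** In $N^4\hat v_h^2$, the close pairs contribute an expectation of at most
$$NAh^{-4}h^{1+\gamma}=(N/h)^2\,\frac{Ah^\gamma}{Nh}.$$
The other pairs with a corridor site contribute an expectation of at most $C(N/h)^2\ell/L$.

What remains is $2\sum_{i\ne j}s_i^2s_j^2Y_{ij}$, where $Y_{ij}=\iint K^2\,dG_i\,dG_j$. Its mean is the main term in (10). By (7), $\mathbb E[Y_{ij}\mid G_j]\le Ah^{-2}$ and $\mathbb EY_{ij}^2\le Ah^{-6}$. Its variance is therefore at most $A(N^2h^{-6}+N^3h^{-4})$, which is small relative to $(N/h)^4$.

Thus $\hat v_h/v_h-1$ is small outside an event of small probability. Combine this with (8), Steps 3 and 4, and the bound $\mathbb P(|Z|>u)\le u^{-2}$. This proves the theorem. ∎

### C.2 Proofs of Theorem 4.2 and Proposition 6.1

Since $\hat\varphi\ge0$ everywhere and $\hat\varphi\ge1/2$ near the origin, Plancherel's identity gives
$$\theta_h\ge\frac1{2(2\pi)^2}\int_{|\zeta|\le c/h}|\hat f|^2\ge\tfrac12\big(\|f\|_2^2-CR^2h^{2s}\big).$$
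By Theorem 4.1, for large $N$ we have $\mathbb P(T_h\le u)\le\beta$ whenever $\theta_h/v_h\ge2(|u|+z_{1-\beta/2}+1)$. A sufficient condition is therefore
$$\|f\|_2^2\ge C\Big(h^{2s}+\frac{1+|u|}{Nh}\Big). \tag{11}$$
Taking $u=z_{1-\alpha}$ and $h=N^{-1/(2s+1)}$ proves Theorem 4.2.

For Proposition 6.1, note that $|\mathcal H|\le\log_2N$. The null rejection probability is thus at most $\alpha+3|\mathcal H|\delta_N=\alpha+o(1)$. The threshold is $O(\sqrt{\log\log N})$. For large $N$, the set $\mathcal H$ contains a bandwidth within a factor two of $(\sqrt{\log\log N}/N)^{1/(2s+1)}$. Apply (11) to that bandwidth. ∎

### C.3 Proof of Theorem 4.3

**Step 1: a cluster with one feature.** Fix $(b_0,d_0)$ with $w(b_0,d_0)>0$. We construct a finite set $Y_0$ in the open ball of radius $2M$. Its diagram has one point at which $w>0$, and all its other points have persistence below $a/2$.

In case (C), let $S$ be the sphere of radius $d_0$ about the origin, with an open cap removed. The cap is smaller than a hemisphere and has rim radius $b_0$.

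Outside the ball, moving radially outward increases the distance to $S$. Inside the ball, rotating a point toward the axis of the cap does not decrease that distance. At height $t\in[0,d_0]$ on the axis, the distance is $\sqrt{(t-t_0)^2+b_0^2}$, where $t_0=\sqrt{d_0^2-b_0^2}$. For $r\ge b_0$, the disc spanned by the rim is covered.

It follows that the vacant set has one bounded component for $b_0\le r<d_0$, and none otherwise. By stability of diagrams under uniform perturbations of $\rho$ (Cohen-Steiner, Edelsbrunner and Harer, 2007), a sufficiently dense finite subset of $S$ serves as $Y_0$.

In case (R), take points on the circle of radius $2d_0/\sqrt3$ that include an equilateral triangle. Arrange that the longest chord between neighbors has length $2b_0$.

For $r<d_0$, every simplex lies in an arc shorter than a third of the circle. The uncovered part of the inscribed polygon is then its intersection with half-planes containing the center, and so is convex. It is enclosed exactly when $r\ge b_0$. For $r\ge d_0$ the polygon is covered. So the diagram is $\{(b_0,d_0)\}$.

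**Step 2: a cluster law.** Let $\Pi$ be the law of the set obtained by moving the points of $Y_0$ independently and uniformly within small balls. By stability, such a set $Y'$ has exactly one diagram point $x(Y')$ in $\mathcal W$, and $w$ is bounded below at these points. By Lemma A.1, (1) and Fubini's theorem, $x(Y')$ has a density $g$.

Up to a null set, the configurations split into finitely many semialgebraic sets, on each of which $x(Y')=(r(\sigma),r(\tau))$ for fixed index sets $\sigma,\tau$. One of these sets has nonempty interior. There the map is a submersion, by (1). Hence $g\ge c$ on some square $B_0$ on which $w\ge c$.

**Step 3: perturbation.** We follow the scheme of Ingster (1993). Let $\chi$ be smooth, nonzero and supported in $(0,1)^2$, with $\int\chi=0$. Put $h=m^{-1/(2s+1)}$, and place $J\asymp h^{-2}$ disjoint squares $x_j+(0,h)^2$ in $B_0$. For $\vartheta\in\{-1,1\}^J$, define
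$$\psi_\vartheta(x)=c_1h^s\sum_j\vartheta_j\,\chi\Big(\frac{x-x_j}h\Big),\qquad P_\vartheta(dY')=\tfrac12\delta_\emptyset+\tfrac12\Big(1+\frac{\psi_\vartheta}g(x(Y'))\Big)\Pi(dY').$$
Let $P_0$ be the same law with $\psi_\vartheta=0$.

Choose sites more than $2R_0+2M$ apart, so that clusters do not interact up to scale $M$. The clusters of $X$ have law $P_0$, and those of $Y$ have law $P_0$ or $P_\vartheta$, translated to their sites. Conditions (A1)–(A3) hold when $\Lambda$ is large. Under $P_\vartheta$ we have $f=-w\psi_\vartheta/2$, so $\|f\|_2\ge cc_1h^s$.

For integers $k\ge0$, $\|f\|_{H^k}\le Cc_1h^{s-k}$. Interpolation gives $\|f\|_{H^s}\le Cc_1$, which is at most $R$ when $c_1$ is small.

Let $\mathcal L$ be the likelihood ratio of the uniform mixture over $\vartheta$, relative to the null. With $\vartheta'$ an independent copy of $\vartheta$,
$$\mathbb E_0\mathcal L^2=\mathbb E_{\vartheta,\vartheta'}\Big(1+\frac12\int\frac{\psi_\vartheta\psi_{\vartheta'}}g\Big)^m\le\cosh\big(Cc_1^2mh^{2s+2}\big)^J\le\exp(Cc_1^4).$$
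For small $c_1$, the total variation distance between the mixture and the null is at most $(1-\alpha-\beta)/2$. Every test of asymptotic level $\alpha$ then has Type II error above $\beta$ at some $\vartheta$, for all large $N$. Since $h^s\asymp N^{-s/(2s+1)}$, the theorem follows. ∎
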